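\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[The Dixmier-Moeglin equivalence for Ore extensions]{A short proof of
the Dixmier-Moeglin equivalence for Ore extensions of small
Gelfand-Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{primitive ideals, Dixmier-Moeglin equivalence, Ore extensions}
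\subjclass[2020]{16D60, 16S36, 16P90}

\begin{abstract}
Let $R$ be a finitely generated commutative domain over a field of
characteristic zero. Bell, Burkhardt, and Priebe showed that an Ore extension
$T=R[x;\sigma,\delta]$ of Gelfand-Kirillov dimension less than four satisfies
the Dixmier-Moeglin equivalence. We give a short direct proof. Comparing
degrees in the bimodule $T/\q T$, for a prime ideal $\q$ of $R$, reduces the
theorem to counting the periodic primes of one automorphism or the invariant
primes of one derivation. Apart from the Nullstellensatz, only textbook
results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

The simple modules of a noetherian algebra can rarely be classified, but their
annihilators, the primitive ideals, can often be recognized among the prime
ideals. The model for this is the theorem of Dixmier and Moeglin
\cite{Dix77,Moe80} on enveloping algebras of finite-dimensional complex Lie
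algebras. A prime ideal $P$ of a noetherian algebra $T$ over a field $k$ is
\emph{rational} if the Goldie quotient ring $\Frac(T/P)$ has centre algebraic
over $k$. It is \emph{locally closed} if some ideal not contained in $P$ lies
in every prime ideal that strictly contains $P$. One says that $T$ satisfies
the \emph{Dixmier-Moeglin equivalence} if, as for enveloping algebras, its
locally closed, primitive, and rational prime ideals are the same. Many quantum
algebras have this property \cite{GL00,BG02}; see \cite{Bel19} for a survey.

Our concern is with Ore extensions $T=R[x;\sigma,\delta]$, in which
$xr=\sigma(r)x+\delta(r)$ for $r\in R$. Throughout, $k$ has characteristic
zero, $R$ is an \emph{affine} (that is, finitely generated commutative)
$k$-algebra, $\sigma$ is a $k$-algebra automorphism, and $\delta$ is a
$k$-linear $\sigma$-derivation. We shall quote three standard facts.

\begin{fact}[{\cite{Irv79}, \cite[II.7.15, II.7.17]{BG02}}]\label{fact:null}
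The noetherian algebra $T$ satisfies the Nullstellensatz. Consequently its
locally closed primes are primitive and its primitive ideals are rational.
\end{fact}

\begin{fact}[{\cite[\S13.6]{MR01}}]\label{fact:PI}
In a prime ring satisfying a polynomial identity (a prime PI ring), every
nonzero ideal contains a nonzero central element.
\end{fact}

\begin{fact}[{\cite[14.2.3]{MR01}}]\label{fact:der}
If a derivation of a commutative noetherian $\mathbb{Q}$-algebra preserves an
ideal, then it preserves each prime minimal over that ideal.
\end{fact}

The implication missing from Fact \ref{fact:null}, from rational to locally
closed, can fail. Lorenz \cite{Lor77} found a counterexample arising from an
automorphism of a two-dimensional torus. Bell, Launois, Le\'on S\'anchez, and
Moosa \cite{BLLM17} found counterexamples $R[x;\delta]$ of each integer
Gelfand-Kirillov dimension $d\ge 4$. Bell, Burkhardt, and Priebe
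\cite[Theorem 1.3]{BBP22} proved that there are no smaller ones.

\begin{theorem}\label{thm:main}
Let $R$ be an affine domain over a field $k$ of characteristic zero, and let
$T=R[x;\sigma,\delta]$, where $\sigma$ is a $k$-algebra automorphism and
$\delta$ is a $k$-linear $\sigma$-derivation. If $\GKdim T<4$, then $T$
satisfies the Dixmier-Moeglin equivalence.
\end{theorem}

The proof in \cite{BBP22}, the only earlier one known to us, follows Goodearl's
division of the primes of $T$ into three types \cite{Goo92}. It draws on the
structure of algebras of Gelfand-Kirillov dimension one and two
\cite{SSW85,Bel10,BS10}, the Bell-Wu-Wu theorem on frame-preserving extensions
\cite{BWW17}, Letzter's work on finite extensions \cite{Let89}, Irving-Small
reduction \cite{IS80}, and the classification of curves by genus. The proof
below needs none of these. Like \cite{BBP22}, it uses a growth theorem of Zhang
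\cite{Zha97} and a finiteness theorem of Jouanolou \cite{Jou78}. The cases we
need have short proofs over any field of characteristic zero, and we include
them.

The simplification comes from never forming the ring
$(R/(P\cap R))[x;\sigma,\delta]$, whose coefficient ring may have several
components or nilpotent elements. Instead we take a prime $\q$ minimal over
$P\cap R$ and use the bimodule $T/\q T$, in which coefficients lie in a domain.
If $T/P$ is not PI, no element of positive degree in this bimodule commutes
with $R$. All that we need about $\Spec T$ follows from this observation.

The paper is organized as follows. In \S\ref{sec:primes} we study the bimodule
$T/\q T$. Sections \ref{sec:aut} and \ref{sec:der} are commutative in nature,
and treat automorphisms and derivations respectively. Theorem \ref{thm:main} is
proved in \S\ref{sec:proof}.

We write $\dim$ for Krull dimension and $\dim_k$ for vector space dimension,
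and refer to \cite{KL00} for Gelfand-Kirillov dimension. Ideals are two-sided,
and the zero polynomial has degree $-\infty$. A prime ideal is \emph{periodic}
under an automorphism if some positive power of the automorphism maps it onto
itself.

\section{Prime ideals of Ore extensions of commutative rings}\label{sec:primes}

In this section $R$ may be any affine $k$-algebra. Let $Y$ be the space of
commutators $[x,a]=(\sigma(a)-a)x+\delta(a)$ with $a\in R$. For $a,r\in R$ we
have
\begin{equation}\label{eq:comm}
\begin{aligned}
{[x,a]}\,r&=[xr,a]=\sigma(r)[x,a],\\
x\,[x,a]&=[x,xa]=[x,\sigma(a)]\,x+[x,\delta(a)].
\end{aligned}
\end{equation}
Hence $TY\subseteq YT$. So $C:=YT$ is an ideal with $C^n=Y^nT$, and $T/C$ is
commutative. (The commutator ideal $C$ is studied, for other purposes, in
\cite{Ait26}.) Call an ideal $J$ of $R$ \emph{stable} if $\sigma(J)\subseteq J$
and $\delta(J)\subseteq J$. In that case $TJ\subseteq JT$, so
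$JT=\bigoplus_i Jx^i$ is an ideal of $T$.

Part (b) of our first lemma is essentially due to Goodearl \cite[\S3]{Goo92}.
Proposition \ref{prop:unique} below also overlaps with his much finer
description of $\Spec T$.

\begin{lemma}\label{lem:contract}
Let $Q$ be a prime ideal of $T$ and let $\q$ be a prime of $R$ minimal over
$Q\cap R$.
\begin{enumerate}
\item[(a)] Every ideal of $T$ contained in $\q T$ is contained in $Q$.
\item[(b)] If $C\not\subseteq Q$, then $Q\cap R$ is the largest stable ideal
contained in $\q$, and $\q$ is periodic under $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimal primes are associated primes, so there is $c\in R\setminus Q$ with
\begin{equation}\label{eq:c}
\q=\{r\in R: cr\in Q\}.
\end{equation}
An ideal $B\subseteq\q T$ satisfies $cB\subseteq Q$. Since $Q$ is prime, (a)
follows.

For (b), let $r\in I:=Q\cap R$. By \eqref{eq:comm},
$\sigma(r)C=YrT\subseteq Q$. Thus $\sigma(r)\in Q$, and then
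$\delta(r)=xr-\sigma(r)x\in Q$. So $I$ is stable. If $J\subseteq \q$ is stable,
then (a) applied to $JT$ gives $J\subseteq I$. Finally, $\sigma(I)=I$ because
$R$ is noetherian, so $\sigma$ permutes the finitely many primes minimal over
$I$.
\end{proof}

For the rest of this section, fix a prime ideal $P$ of $T$ such that
\emph{$T/P$ is not PI}; in particular $C\not\subseteq P$. Fix also a prime $\q$
minimal over $P\cap R$, and put
\[
S=R/\q,\qquad N=T/\q T=\bigoplus_{i\ge0}Sx^i .
\]
Then $N$ is an $(R,T)$-bimodule with $\q N=0$. If $b\in N$ has degree $\ell$
and $r\in R$, then
\begin{equation}\label{eq:deg}
\deg\bigl(br-\sigma^\ell(r)b\bigr)<\ell .
\end{equation}
We write $\sigma^m\equiv1$ if $\sigma^m(r)-r\in\q$ for all $r\in R$.

\begin{lemma}\label{lem:key}
No element of $N$ of positive degree commutes with every element of $R$.
Consequently, if $\sigma^m\equiv 1$ for some $m\ge1$, then $\sigma\equiv1$.
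\end{lemma}

\begin{proof}
Suppose that $b\in N$ has degree $\ell>0$ and commutes with $R$. Then
$b\q=\q b=0$, so $\phi(t+\q T)=bt$ defines a bimodule endomorphism of $N$. As
$\phi(sx^i)=sbx^i$ and $S$ is a domain, $\phi$ raises degrees by exactly
$\ell$. Let $L=\Frac(S)$. It follows that $L\otimes_SN$ is free, with basis
$1,x,\dots,x^{\ell-1}$, over the commutative polynomial ring $L[\phi]$. The
right action of $T$ is $L[\phi]$-linear. So if $B$ is the kernel of this
action, then $(T/B)^{\rm op}$ embeds in $M_\ell(L[\phi])$, and $T/B$ is PI. But
$B$ kills $1\in N$, so $B\subseteq\q T$, and $B\subseteq P$ by Lemma
\ref{lem:contract}(a). Thus $T/P$ is PI, a contradiction.

Now suppose that $\sigma^m\equiv1$ but that $u=\sigma(a)-a\notin\q$ for some
$a\in R$. The product $[x,a][x,\sigma^{-1}(a)]\cdots[x,\sigma^{1-m}(a)]$ has
leading term $u^mx^m$. Its image in $N$ has degree $m$ and commutes with $R$ by
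\eqref{eq:comm}, which we have just seen is impossible.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $Q$ be a prime ideal of $T$ such that $C\not\subseteq Q$ and $\q$ is minimal
over $Q\cap R$. Then $Q\subseteq\q T$, and hence $Q\subseteq P$.
\end{proposition}

\begin{proof}
Suppose that the image of $Q$ in $N$ is nonzero. In this sub-bimodule choose a
nonzero element $b$ of least degree $\ell$, and let $\beta\in R\setminus\q$
represent its leading coefficient. By \eqref{eq:deg}, $br=\sigma^\ell(r)b$ for
all $r\in R$.

Let $z\in N$ be the image of a product of $\ell$ elements of $Y$ (so $z=1$ if
$\ell=0$), and let $\gamma$ be the coefficient of $x^\ell$ in $z$. Then
$w=\beta z-\gamma b$ has degree less than $\ell$, and $wr=\sigma^\ell(r)w$ for
all $r\in R$ by \eqref{eq:comm}. If $w$ were nonzero, of degree $j$, then
comparing leading coefficients would give $\sigma^{\ell-j}\equiv1$. By Lemma
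\ref{lem:key} we would have $\sigma\equiv1$. Then $b$ would commute with $R$
and have positive degree, contrary to the same lemma. So $\beta z=\gamma b$.

We have shown that $\beta C^\ell=\beta Y^\ell T\subseteq Q+\q T$. With $c$ as
in \eqref{eq:c}, this gives $c\beta C^\ell\subseteq Q$. Hence $c\beta\in Q$, so
$\beta\in\q$, a contradiction. Thus $Q\subseteq\q T$, and $Q\subseteq P$ by
Lemma \ref{lem:contract}(a).
\end{proof}

When $\sigma\equiv1$, the map $\delta$ need not preserve $\q$. The bimodule $N$
supplies a derivation of $S$ to take its place.

\begin{lemma}\label{lem:derivation}
If $\sigma\equiv1$, then $S$ has a nonzero $k$-linear derivation $\partial$
that preserves the image in $S$ of every stable ideal of $R$.
\end{lemma}

\begin{proof}
The ideal $I=P\cap R$ is stable, so $NI=0$. Since $\q$ is minimal over $I$, we
have $\q^nu\subseteq I$ for some $n$ and some $u\in R\setminus\q$. Right
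multiplication by $u$ is injective on $N$ by \eqref{eq:deg}, so $N\q^n=0$. Thus
a finite set of generators of $\q$ acts on the right of $N$ by commuting
nilpotent $S$-linear maps. A nilpotent endomorphism of an $S$-module of
infinite rank has a kernel of infinite rank. Applying this to each generator in
turn, we see that $N_0=\{b\in N:b\q=0\}$ has infinite rank.

We may therefore choose $b\in N_0$ of least positive degree. For $r\in R$, the
element $\partial(r):=br-rb$ lies in $N_0$ and has smaller degree by
\eqref{eq:deg}, so it lies in $S$. The map $\partial\colon R\to S$ satisfies
the Leibniz rule and vanishes on $\q$, so it induces a derivation of $S$. It is
nonzero by Lemma \ref{lem:key}. If $J$ is stable, then $NJ\subseteq JN$, so
$\partial(J)\subseteq JN\cap S=(J+\q)/\q$.
\end{proof}

\section{Automorphisms of affine domains}\label{sec:aut}

As in \cite{BWW17,BBP22}, a \emph{frame} of an affine algebra is a
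finite-dimensional subspace that contains $1$ and generates the algebra. We
begin with two sources of invariant frames. The first is a form of
\cite[Lemma 2.3]{BBP22}. The second is due to Zhang \cite{Zha97} when $k$ is
algebraically closed.

\begin{lemma}\label{lem:curve}
Every $k$-algebra automorphism $\tau$ of a one-dimensional affine domain $S$
preserves a frame.
\end{lemma}

\begin{proof}
Only finitely many places $v$ of the function field $\Frac(S)/k$ take a
negative value on $S$, and $\tau$ permutes them. The spaces
$\{s\in S: v(s)\ge -n\text{ for all these }v\}$ are $\tau$-invariant and
exhaust $S$. They are finite-dimensional, being contained in Riemann-Roch
spaces. So they are frames for large $n$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $R$ is a domain and $\GKdim T<4$. Then $\dim R\le2$, and if
$\dim R=2$ then $\sigma$ preserves a frame.
\end{lemma}

\begin{proof}
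Let $V$ be a frame of $R$. Since
$(V+kx)^{2n}\supseteq\bigoplus_{i\le n}V^nx^i$, we have $\GKdim T\ge\dim R+1$,
so $\dim R\le2$.

Suppose that $\dim R=2$ and that $\sigma$ preserves no frame. Then the frames
$U_n=V+\sigma(V)+\dots+\sigma^n(V)$ increase strictly, so $\dim_kU_n>n$. As
$\sigma\ne{\rm id}$, some $y\in Y$ has degree one. Put $W=V+ky$. For $v_j\in V$
and $0\le i_1\le\dots\le i_n\le n\le m\le 2n$, equation \eqref{eq:comm} gives
\[
\sigma^{i_1}(v_1)\cdots\sigma^{i_n}(v_n)\,y^m
=y^{i_1}v_1\,y^{i_2-i_1}v_2\cdots y^{i_n-i_{n-1}}v_n\,y^{m-i_n}\in W^{3n}.
\]
So $W^{3n}$ contains the direct sum of the spaces $U_n^ny^m$ for
$n\le m\le2n$, and $\dim_kW^{3n}\ge n\dim_kU_n^n$.

We bound $\dim_k U_n^n$ by the familiar device of counting the values of a
valuation. Choose algebraically independent $s,t\in V$. Let $\nu$ be the
monomial valuation on $k(s,t)$ with $\nu(s)=(1,0)$ and $\nu(t)=(0,1)$ in the
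lexicographically ordered group $\mathbb{Z}^2$, and extend it to the finite
extension $\Frac(R)$. Its values lie in $\mathbb{Q}^2$, and its residue field
has finite degree $e$ over $k$. Filtering a finite-dimensional subspace $U$ by
value shows that
\[
|\nu(U\setminus0)|\le\dim_kU\le e\,|\nu(U\setminus0)| .
\]
Thus the finite set $A=\nu(U_n\setminus0)$ has more than $n/e$ points. It is
not contained in a line, since $1,s,t\in U_n$. Triangulate its convex hull with
vertex set $A$; there are at least $|A|-2$ triangles. A triangle with vertices
$a_1,a_2,a_3$ gives $\binom{n-1}{2}$ distinct points $n_1a_1+n_2a_2+n_3a_3$,
where the $n_i$ are positive integers with sum $n$. These points are values of
elements of $U_n^n$. They are interior to the $n$-fold dilate of the triangle,
so different triangles give different points. Therefore
$\dim_kW^{3n}\ge n(n/e-2)\binom{n-1}{2}$ for all $n\ge 3$, which contradicts
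$\GKdim T<4$.
\end{proof}

The idea of placing an eigenvector in each invariant ideal, and of comparing
eigenvectors by taking their quotient, is also used in \cite[\S3]{BWW17}. In a
commutative ring it takes a particularly simple form.

\begin{proposition}\label{prop:periodic}
Let $S$ be an affine domain with fraction field $L$, and let $\tau$ be a
$k$-algebra automorphism of $S$ that preserves a frame. If the fixed field
$L^\tau$ is algebraic over $k$, then $S$ has only finitely many $\tau$-periodic
prime ideals.
\end{proposition}

\begin{proof}
An element of $L$ fixed by a positive power of $\tau$ is algebraic over
$L^\tau$, hence over $k$. Let $S'$ be the quotient of $S\otimes_k\bar k$ by a
minimal prime. It is an integral extension of $S$, and a power of $\tau$
extends to a frame-preserving $\bar k$-algebra automorphism of $S'$. If a
positive power of this automorphism fixes $h\in\Frac(S')$, then it fixes the
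minimal polynomial of $h$ over $L$, so $h\in\bar k$. The primes of $S'$ above a
given prime of $S$ form a nonempty finite set, so each periodic prime of $S$
lies under a periodic prime of $S'$. We may thus replace $S$ by $S'$, and
assume that $k=\bar k$ and that each positive power of $\tau$ has fixed field
$k$. Taking quotients of eigenvectors, we obtain:
\begin{equation}\label{eq:mult}
\text{for all $m\ge1$, every eigenspace of $\tau^m$ on $S$ is one-dimensional.}
\end{equation}

We show by induction on $\dim S$ that \eqref{eq:mult} and the existence of an
invariant frame $V$ imply the conclusion. Let $\lambda_1,\dots,\lambda_d$ be
the eigenvalues of $\tau$ on $V$, with eigenvectors $v_1,\dots,v_d$, and put
$f=v_1\cdots v_d\neq0$. Let $\p$ be a nonzero prime with $\tau^m(\p)=\p$. For
large $n$, the space $\p\cap V^n$ contains an eigenvector $g$ of $\tau^m$. As
$V^n$ is a quotient of $V^{\otimes n}$, its eigenvalue has the form
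$(\lambda_{i_1}\cdots\lambda_{i_n})^m$. By \eqref{eq:mult}, $g$ is a scalar
multiple of $v_{i_1}\cdots v_{i_n}$, and so $f\in\p$.

Thus each nonzero periodic prime contains one of the finitely many primes
$\p_j$ minimal over $fS$. Since $\tau(fS)=fS$, a power of $\tau$ acts on each
$S/\p_j$. This action preserves a frame. It also satisfies \eqref{eq:mult},
because the number of Jordan blocks with a given eigenvalue cannot increase on
passing from $V^n$ to a quotient. As $\dim S/\p_j<\dim S$, induction completes
the proof.
\end{proof}

\section{Derivations of affine domains of dimension two}\label{sec:der}

The next result is Jouanolou's theorem \cite{Jou78} for surfaces; see also
\cite[Theorem 6.1]{BLLM17}. The proof is that of Ghys \cite{Ghy00}, written
algebraically so that it applies over $k$. It uses two classical results: a
finitely generated field extension of $k$ is the function field of a smooth
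projective $k$-scheme \cite{Hir64}, and coherent sheaves on such a scheme have
finite-dimensional cohomology \cite[Theorem III.5.2]{Har77}.

\begin{proposition}\label{prop:jou}
Let $R$ be a two-dimensional affine domain with fraction field $K$, and let
$\delta$ be a $k$-linear derivation of $R$. If $K^\delta=\{h\in K:\delta(h)=0\}$
is algebraic over $k$, then $\delta$ preserves only finitely many height one
primes of $R$.
\end{proposition}

\begin{proof}
Let $X$ be a smooth projective surface over $k$ with function field $K$. Let
$\iota\colon\Omega^1_{K/k}\to K$ be the nonzero $K$-linear map with
$\iota(dh)=\delta(h)$, and choose an effective divisor $E$ with
$\iota(\Omega^1_X)\subseteq\mathcal{O}_X(E)$. Suppose that there are infinitely
many invariant primes of height one. Since $X$ and $\Spec R$ have a dense open
subset in common, these primes give an infinite set $\mathcal{D}$ of prime
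divisors of $X$, none a component of $E$. If $g_D$ is a local equation of
$D\in\mathcal{D}$, then $\delta(g_D)$ is a local section of $\mathcal{O}_X(E)$
that vanishes along $D$. So $\delta(g_D)/g_D$ is also a local section of
$\mathcal{O}_X(E)$.

Let $\mathcal{L}$ be the $k$-space of rational $1$-forms $\omega$ that can be
written, locally on $X$, as
\[
\omega=\sum_{D\in\mathcal{D}}\lambda_D\,\frac{dg_D}{g_D}+(\text{a regular form}),
\]
for one finitely supported family of constants $\lambda_D\in k$. Such a form
has a pole along $D$ exactly when $\lambda_D\neq0$, so it determines the
family. The local forms $dg_D/g_D$ differ on overlaps by regular forms, and so
define a \v Cech class $[D]\in H^1(X,\Omega^1_X)$. A family $(\lambda_D)$ comes
from some $\omega$ whenever $\sum\lambda_D[D]=0$. As $H^1(X,\Omega^1_X)$ is
finite-dimensional, $\mathcal{L}$ is infinite-dimensional.

The $k$-linear map $\omega\mapsto(d\omega,\iota(\omega))$ sends $\mathcal{L}$
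into the finite-dimensional space
$H^0(X,\Omega^2_X)\oplus H^0(X,\mathcal{O}_X(E))$, so its kernel is
infinite-dimensional. Fix a nonzero $\omega_0$ in this kernel. Since
$\ker\iota$ is one-dimensional over $K$, any other member is $h\omega_0$ with
$h\in K$. From $0=d(h\omega_0)=dh\wedge\omega_0$ we get $dh\in K\omega_0$, and
hence $\delta(h)=0$. Thus $K^\delta$ is infinite-dimensional over $k$. This is
impossible for an algebraic subextension of the finitely generated extension
$K/k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Fact \ref{fact:null}, we need only show that a rational prime $P$ of $T$ is
locally closed. The centre of $T/P$ is a domain algebraic over $k$, hence a
field. If $T/P$ is PI, then $P$ is maximal by Fact \ref{fact:PI}, and we are
done. So assume that $T/P$ is not PI.

Let $Q$ be a prime with $Q\supsetneq P$ and $C\not\subseteq Q$. Put
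$J=Q\cap R$, and let $\p$ be a prime minimal over $J$. Then $\p$ contains one
of the finitely many primes $\q$ minimal over $P\cap R$. Proposition
\ref{prop:unique} shows that $\p\ne\q$. Hence $J\not\subseteq\q$, and so
$J\not\subseteq P$. By Lemma \ref{lem:contract}(b), $\p$ is periodic and $J$ is
the largest stable ideal in $\p$.

\emph{We claim that for each $\q$ there are only finitely many possibilities
for $\p$.} Granting this, there are only finitely many possibilities
$J_1,\dots,J_n$ for $J$. The ideal $C\cap J_1T\cap\dots\cap J_nT$ then lies in
every prime that strictly contains $P$. It does not lie in $P$, because $P$ is
prime. So $P$ is locally closed.

To prove the claim, fix $\q$ and put $S=R/\q$ and $L=\Frac(S)$. Since
$\p\supsetneq\q$, Lemma \ref{lem:growth} shows that $\dim S$ is $1$ or $2$. If
$\dim S=2$, then $\q=0$ and $S=R$. Proposition \ref{prop:unique}, applied to
$P$ itself, then gives $P=0$, so the centre of $\Frac(T)$ is algebraic over
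$k$. There are three cases.

\medskip
\noindent{\bf Case I.} $\sigma\not\equiv1$.
\smallskip

As $\q$ is periodic, a power of $\sigma$ induces an automorphism $\tau$ of $S$,
and $\p/\q$ is $\tau$-periodic. It suffices to check the hypotheses of
Proposition \ref{prop:periodic}.

If $\dim S=1$, then $\tau$ preserves a frame by Lemma \ref{lem:curve} and has
infinite order by Lemma \ref{lem:key}. So $[L:L^\tau]$ is infinite, which
forces $L^\tau$ to be algebraic over $k$.

If $\dim S=2$, we take $\tau=\sigma$, which preserves a frame by Lemma
\ref{lem:growth}. Choose $y\in Y$ of degree one. Then $R$ and $y$ generate
$\Frac(T)$ as a division ring, and $L^\sigma$ commutes with both by
\eqref{eq:comm}. So $L^\sigma$ is central, and hence algebraic over $k$.

\medskip
\noindent{\bf Case II.} $\sigma\equiv1$ and $\dim S=1$.
\smallskip

Let $\partial$ be the derivation given by Lemma \ref{lem:derivation}. The
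maximal ideal $\p/\q$ is minimal over $(J+\q)/\q$, so $\partial$ preserves it
by Fact \ref{fact:der}. The finite extension $R/\p$ of $k$ has no nonzero
$k$-linear derivation, so $\partial(S)\subseteq\p/\q$. Since $\partial\ne0$ and
$\dim S=1$, only finitely many primes of $S$ contain $\partial(S)$.

\medskip
\noindent{\bf Case III.} $\sigma\equiv1$ and $\dim S=2$.
\smallskip

Here $\sigma={\rm id}$. By Fact \ref{fact:der} the prime $\p$ is stable, so
$\p=J\subseteq Q$. If $\p$ were maximal, then $\delta(R)\subseteq\p$ as in
Case II, and $C=\delta(R)T$ would lie in $Q$. So $\p$ has height one. The field
$L^\delta$ is central in $\Frac(T)$, hence algebraic over $k$, and Proposition
\ref{prop:jou} leaves only finitely many possibilities for $\p$.

\medskip
This proves the claim, and with it Theorem \ref{thm:main}. \qed

\begin{remark}
The bound on $\GKdim T$ enters only through Lemma \ref{lem:growth}. The two
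kinds of counterexample mentioned in the introduction correspond to the two
conclusions of that lemma. Lorenz's automorphism preserves no frame, while the
coefficient rings in \cite{BLLM17} have dimension at least three.
\end{remark}

\begin{thebibliography}{BLLM17}

\bibitem[Ait26]{Ait26} Y. Ait Mohamed, Section ideals and ramification of Ore
extensions. Preprint, arXiv:2612.13493 (2026).

\bibitem[Bel10]{Bel10} J. P. Bell, A dichotomy result for prime algebras of
Gelfand-Kirillov dimension two. \emph{J. Algebra} {\bf 324} (2010), 831--840.

\bibitem[Bel19]{Bel19} J. P. Bell, On the importance of being primitive.
\emph{Rev. Colombiana Mat.} {\bf 53} (2019), suppl., 87--112.

\bibitem[BBP22]{BBP22} J. P. Bell, L. Burkhardt, and N. Priebe, Ore extensions
of commutative rings and the Dixmier-Moeglin equivalence. arXiv:2210.12024
(2022).

\bibitem[BLLM17]{BLLM17} J. Bell, S. Launois, O. Le\'on S\'anchez, and
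R. Moosa, Poisson algebras via model theory and differential-algebraic
geometry. \emph{J. Eur. Math. Soc.} {\bf 19} (2017), 2019--2049.

\bibitem[BS10]{BS10} J. P. Bell and A. Smoktunowicz, Extended centres of
finitely generated prime algebras. \emph{Comm. Algebra} {\bf 38} (2010),
332--345.

\bibitem[BWW17]{BWW17} J. P. Bell, K. Wu, and S. Wu, The Dixmier-Moeglin
equivalence for extensions of scalars and Ore extensions. \emph{Groups, rings,
group rings, and Hopf algebras}, 1--14, Contemp. Math. 688, Amer. Math. Soc.,
2017.

\bibitem[BG02]{BG02} K. A. Brown and K. R. Goodearl, \emph{Lectures on
algebraic quantum groups.} Birkh\"auser, Basel, 2002.

\bibitem[Dix77]{Dix77} J. Dixmier, Id\'eaux primitifs dans les alg\`ebres
enveloppantes. \emph{J. Algebra} {\bf 48} (1977), 96--112.

\bibitem[Ghy00]{Ghy00} \'E. Ghys, \`A propos d'un th\'eor\`eme de J.-P.
Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes.
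\emph{Rend. Circ. Mat. Palermo} (2) {\bf 49} (2000), 175--180.

\bibitem[Goo92]{Goo92} K. R. Goodearl, Prime ideals in skew polynomial rings
and quantized Weyl algebras. \emph{J. Algebra} {\bf 150} (1992), 324--377.

\bibitem[GL00]{GL00} K. R. Goodearl and E. S. Letzter, The Dixmier-Moeglin
equivalence in quantum coordinate rings and quantized Weyl algebras.
\emph{Trans. Amer. Math. Soc.} {\bf 352} (2000), 1381--1403.

\bibitem[Har77]{Har77} R. Hartshorne, \emph{Algebraic geometry.} Graduate Texts
in Mathematics 52, Springer, 1977.

\bibitem[Hir64]{Hir64} H. Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero, I, II. \emph{Ann. of Math.} (2)
{\bf 79} (1964), 109--326.

\bibitem[Irv79]{Irv79} R. S. Irving, Generic flatness and the Nullstellensatz
for Ore extensions. \emph{Comm. Algebra} {\bf 7} (1979), 259--277.

\bibitem[IS80]{IS80} R. S. Irving and L. W. Small, On the characterization of
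primitive ideals in enveloping algebras. \emph{Math. Z.} {\bf 173} (1980),
217--221.

\bibitem[Jou78]{Jou78} J.-P. Jouanolou, Hypersurfaces solutions d'une
\'equation de Pfaff analytique. \emph{Math. Ann.} {\bf 232} (1978), 239--245.

\bibitem[KL00]{KL00} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras
and Gelfand-Kirillov dimension.} Revised edition, Graduate Studies in
Mathematics 22, Amer. Math. Soc., 2000.

\bibitem[Let89]{Let89} E. Letzter, Primitive ideals in finite extensions of
Noetherian rings. \emph{J. London Math. Soc.} (2) {\bf 39} (1989), 427--435.

\bibitem[Lor77]{Lor77} M. Lorenz, Primitive ideals of group algebras of
supersoluble groups. \emph{Math. Ann.} {\bf 225} (1977), 115--122.

\bibitem[MR01]{MR01} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian rings.} Revised edition, Graduate Studies in Mathematics 30, Amer.
Math. Soc., 2001.

\bibitem[Moe80]{Moe80} C. Moeglin, Id\'eaux bilat\`eres des alg\`ebres
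enveloppantes. \emph{Bull. Soc. Math. France} {\bf 108} (1980), 143--186.

\bibitem[SSW85]{SSW85} L. W. Small, J. T. Stafford, and R. B. Warfield Jr.,
Affine algebras of Gel'fand-Kirillov dimension one are PI. \emph{Math. Proc.
Cambridge Philos. Soc.} {\bf 97} (1985), 407--414.

\bibitem[Zha97]{Zha97} J. J. Zhang, A note on GK dimension of skew polynomial
extensions. \emph{Proc. Amer. Math. Soc.} {\bf 125} (1997), 363--373.

\end{thebibliography}
\end{document}
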